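\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Hf}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ci}{\sqrt{-1}\,}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Index theorem for quasi-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan extended the Index theorem from complex tori to arbitrary
holomorphic line bundles on Cousin-quasi-tori. A short, self-contained
proof is given here. Gaussian averaging produces a global hermitian
metric whose curvature is nearly constant along the maximal complex
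subspace of the real span of the periods. One Bochner--Kodaira identity
for compactly supported forms then gives both vanishing ranges. The
argument does not distinguish linearizable from non-linearizable
bundles, and it applies to every connected abelian complex Lie group.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}

Let $\Gamma$ be a discrete subgroup of $\C^n$, $n\ge1$. The quotient
$X=\C^n/\Gamma$ is called a \emph{quasi-torus}, and a
\emph{Cousin-quasi-torus} (or toroidal group) if
$H^0(X,\mathcal O_X)=\C$. Complex tori are the compact examples.

On a complex torus, the signature of the hermitian form of a line bundle
restricts the degrees in which the bundle can have cohomology. This is
the Index theorem of Mumford, Kempf, Umemura, Matsushima and Murakami
(ref.~\cite{Mum}, \cite{Mat}, \cite{Mur}). Without compactness, small
divisors intervene. Kazama \cite{Kaz84} computed $H^q(X,\mathcal O_X)$
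for Cousin-quasi-tori and found that it need not be Hausdorff, and Abe
\cite{Abe} did the same for homogeneous line bundles. There can also be
\emph{non-linearizable} line bundles, which have no factor of automorphy
of Appell--Humbert type (ref.~\cite{Vog}, \cite{CC}). Chan \cite{Cha}
proved that the Index theorem nevertheless holds for all line bundles on
Cousin-quasi-tori. His appears to be the only proof so far, and the
purpose of this article is to give a simpler one.

\subsection{The main theorem}

Write $\R\Gamma$ for the real span of $\Gamma$, and set
\[
  F:=\R\Gamma\cap\ci\R\Gamma\;,\qquad m:=\dim_\C F\;.
\]
A hermitian form $\Hf$ on $\C^n$ is \emph{associated} to a holomorphic
line bundle $L$ on $X$ if the constant form
$\pi\ci\partial\dbar\,\Hf(z,z)$ represents $2\pi c_1(L)$ in de~Rham
cohomology. The forms considered in \cite{Cha} have this property (see
\S\ref{sec:bundles}).

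\begin{thm}\label{thm:main}
Let $L$ be a holomorphic line bundle on a quasi-torus $X$, with an
associated hermitian form $\Hf$. Denote by $s_F^+$ and $s_F^-$ the
numbers of positive and of negative eigenvalues of $\Hf|_{F\times F}$.
Then
\[
  H^q(X,L)=0\qquad\text{whenever}\quad q<s_F^-\quad\text{or}\quad
  q>m-s_F^+\;.
\]
\end{thm}

For Cousin-quasi-tori this is \cite[Thm.~1.1]{Cha}. The Cousin condition
plays no role in the proof below. As $\Omega_X^p$ is a trivial bundle,
one also gets

\begin{cor}
In the same range of $q$, $H^q(X,\Omega_X^p\otimes L)=0$ for all
$p\ge0$.
\end{cor}

\subsection{Methodology}

As in \cite{Cha}, the equation $\dbar\xi=\psi$ is solved by an $L^2$
estimate for a flat metric on $X$. The obstacle is the non-constant part
of the curvature of $L$. Chan makes it small by Takayama's Weak
$\partial\dbar$-Lemma (\cite[Lemma~3.14]{Tak}, as quoted in
\cite[\S5.1]{Cha}), which does so only on relatively compact sets. He
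therefore works on an exhausting sequence of domains, with boundary
terms and with a new metric on each, and joins the solutions by a
Runge-type theorem. His proof also relies on the normal form of the
factors of automorphy, on the Kazama--Dolbeault isomorphism, and on
Murakami's rescaling of the flat metric, done separately for the two
ranges of $q$.

All these steps are avoided here by one observation. The curvature has
to be nearly constant \emph{only along $F$}, and $X$ has an exhaustion
function $\varphi$ which is \emph{constant along $F$}. Averaging along
$F$ at a large scale makes the curvature nearly constant in these
directions on a given compact set. The scale may then be replaced by any
smooth function of $\varphi$, since this creates no error terms along
$F$. The result is a single metric which works on all of $X$
(\S\ref{sec:average}). A convex function of $\varphi$ supplies
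positivity in the remaining directions (\S\ref{sec:proof}).

The individual techniques are classical. The exhaustion function is
Kazama's \cite{Kaz73}. Proposition~\ref{prop:solve} is the existence
theorem of Andreotti and Vesentini \cite{AV} in the flat case, and
convex weights are used as in \cite{AV}, \cite{Hor} and \cite{Nak}.
Integrating by parts in the negative directions only
(Lemma~\ref{lem:BK}) is H\"ormander's device for mixed signature
\cite[Ch.~III]{Hor}; Chan integrates by parts in all the directions of
$F$ \cite[\S3.2]{Cha}. Proposition~\ref{prop:metric} is a leafwise but
global substitute for Takayama's lemma. The averaging in its proof is
the leafwise heat flow of foliation theory (ref.~\cite{Gar},
\cite{AK}), applied to a bundle metric as in the rank one case of
Donaldson's flow \cite{Don}.

No result of these papers is assumed. The proof takes for granted only
the Dolbeault isomorphism, the representation of $c_1$ by curvature, the
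Riesz representation theorem and interior elliptic regularity.

\section{Preliminaries}

\subsection{Coordinates}

Choose linear coordinates $z^1,\dots,z^n$ on $\C^n$ in which
$F=\{z^{m+1}=\dots=z^n=0\}$ and
\[
  \pi\Hf(v,v)=\sum_{j=1}^m\lambda_j|v^j|^2\quad\text{for }v\in F\;,
  \qquad\lambda_j\in\{1,-1,0\}\;.
\]
Put $\lambda_j:=1$ for $j>m$, and define
\[
  D(v):=\sum_{j=1}^n\lambda_j|v^j|^2\quad(v\in\C^n)\;,\qquad
  P:=\{j:\lambda_j=1\}\;,\qquad N:=\{j:\lambda_j=-1\}\;.
\]
Thus $N\subset\{1,\dots,m\}$, $\#N=s_F^-$ and $n-\#P=m-s_F^+$. The
Euclidean metric, the Lebesgue measure, the forms $d\bar z^j$ and the
vector fields $\partial_j:=\partial/\partial z^j$,
$\partial_{\bar j}:=\partial/\partial\bar z^j$ all descend to $X$.
Throughout the article,
\[
  \eps:=\frac1{4n}\;.
\]

\subsection{An exhaustion function}

Let $\varphi(z)$ be the square of the distance from $z$ to $\R\Gamma$.
This real quadratic form is invariant under translation by $\R\Gamma$.
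It descends to $X\cong(\R\Gamma/\Gamma)\times(\R\Gamma)^\perp$, where it
is the squared norm of the second component. The first factor is a
compact torus. Hence the sets
\[
  K_c:=\{x\in X:\varphi(x)\le c\}\;,\qquad c\ge0\;,
\]
are compact and invariant under translation by $F$, and
$\int_Xe^{-\varphi}<\infty$. The Levi form of $\varphi$ is the constant
form
\[
  \Phi(v):=\sum_{j,k}(\partial_j\partial_{\bar k}\varphi)\,v^j\bar v^k
  =\tfrac12\bigl(\varphi(v)+\varphi(\ci v)\bigr)\;.
\]
By the definition of $F$,
\begin{equation}\label{eq:levi}
  \Phi(v)=0\quad\text{for }v\in F\;,\qquad
  \Phi(v)>0\quad\text{for }v\notin F\;.
\end{equation}

Rapidly growing functions of $\varphi$ are provided by the following

\begin{lemma}\label{lem:majorant}
For every non-decreasing $B\colon[0,\infty)\to[0,\infty)$ there is a
smooth convex function $\chi$ on $\R$ with $\chi\ge B$ and $\chi'\ge B$
on $[0,\infty)$.
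\end{lemma}

\begin{proof}
By smoothing a step function, find a smooth non-decreasing $g\ge0$ on
$\R$ with $g(c-1)\ge B(c)$ for $c\ge0$. Take
$\chi(c):=\int_{-1}^cg(t)\,dt$.
\end{proof}

\subsection{Hermitian metrics on $L$}\label{sec:bundles}

In a local holomorphic frame, a smooth hermitian metric on $L$ is a
positive function $\eta$. Its curvature coefficients
$\Theta^\eta_{j\bar k}:=-\partial_j\partial_{\bar k}\log\eta$ do not
depend on the frame, so they are smooth functions on $X$. Write
\[
  \Theta^\eta(v):=\sum_{j,k}\Theta^\eta_{j\bar k}\,v^j\bar v^k\;,\qquad
  \Hf(v,v)=\sum_{j,k}\Hf_{j\bar k}\,v^j\bar v^k\;.
\]
The forms $-\ci\partial\dbar\log\eta$ and
$\pi\ci\partial\dbar\,\Hf(z,z)$ both represent $2\pi c_1(L)$. Their
difference is therefore the exterior derivative of a $1$-form
$\ci\sum_j(a_j\,dz^j+b_j\,d\bar z^j)$, and so
\begin{equation}\label{eq:exact}
  \Theta^\eta_{j\bar k}
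  =\pi\Hf_{j\bar k}+\partial_jb_k-\partial_{\bar k}a_j
  \qquad\text{with }a_j,b_k\in C^\infty(X)\;.
\end{equation}
Nothing else about the relation between $L$ and $\Hf$ will be used.

To compare conventions, recall that in \cite[\S\S2.4--2.5]{Cha} the form
$\Hf$ comes from factors of automorphy
$\varrho(\gamma)e^{\pi\Hf(z,\gamma)+\frac\pi2\Hf(\gamma,\gamma)}\cdot
e^{f_\gamma(z)}$, where $|\varrho|=1$ and $\{f_\gamma\}$ is an additive
cocycle. The first factor defines a bundle with the metric
$e^{-\pi\Hf(z,z)}$, and the second a topologically trivial bundle. Hence
$\Hf$ is associated to $L$ in the present sense.

\subsection{The $L^2$-norm and differential operators}

Given $\eta$, declare the forms $d\bar z^J$, with $J$ increasing, to be
orthonormal. This defines a pointwise inner product $(\cdot,\cdot)$ and
norm $|\cdot|=|\cdot|_\eta$ on $L$-valued $(0,q)$-forms. Integration over
$X$ gives $\ip\cdot\cdot$ and $\norm\cdot$. Let $\mathcal D^q$ be the
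space of smooth $L$-valued $(0,q)$-forms with compact support.

The operators $\nabla_{\bar j}:=\partial_{\bar j}$ and
$\nabla_j:=\partial_j+\partial_j\log\eta$ are globally defined on
sections of $L$, and act on forms coefficientwise. The formal adjoint of
$\nabla_{\bar j}$ is $-\nabla_j$. Let $e_j$ be exterior multiplication by
$d\bar z^j$ and let $\iota_j$ be its pointwise adjoint. These commute
with all $\nabla_k$ and $\nabla_{\bar k}$, and
\begin{equation}\label{eq:comm}
  \iota_je_k+e_k\iota_j=\delta_{jk}\;,\qquad
  [\nabla_j,\nabla_{\bar k}]=\Theta^\eta_{j\bar k}\;.
\end{equation}
The formal adjoint of $\dbar=\sum_ke_k\nabla_{\bar k}$ is
$\vartheta=-\sum_j\iota_j\nabla_j$. By \eqref{eq:comm}, the Laplacian
$\Box:=\vartheta\dbar+\dbar\vartheta$ is
\begin{equation}\label{eq:box}
  \Box=-\sum_{j,k}\bigl(\iota_je_k\nabla_j\nabla_{\bar k}
        +e_k\iota_j\nabla_{\bar k}\nabla_j\bigr)
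      =-\sum_j\nabla_j\nabla_{\bar j}
        +\sum_{j,k}\Theta^\eta_{j\bar k}\,e_k\iota_j\;.
\end{equation}
In particular, it is elliptic.

\section{$L^2$ estimates}

In this section the metric $\eta$ is fixed and $0\le q\le n$.

\subsection{Solving $\dbar\xi=\psi$}

\begin{prop}[cf.~\cite{AV}]\label{prop:solve}
Suppose that
\begin{equation}\label{eq:estimate}
  \norm{\dbar\zeta}^2+\norm{\vartheta\zeta}^2\ge\tfrac12\norm\zeta^2
  \qquad\text{for all }\zeta\in\mathcal D^q\;.
\end{equation}
Then every smooth $L$-valued $(0,q)$-form $\psi$ with $\dbar\psi=0$ and
$\norm\psi<\infty$ equals $\dbar\xi$ for some smooth $\xi$. (For $q=0$
the conclusion reads $\psi=0$.)
\end{prop}

\begin{proof}
By \eqref{eq:estimate},
\[
  Q(\zeta,\zeta'):=\ip{\dbar\zeta}{\dbar\zeta'}
  +\ip{\vartheta\zeta}{\vartheta\zeta'}=\ip{\Box\zeta}{\zeta'}
\]
is an inner product on $\mathcal D^q$ for which
$\zeta\mapsto\ip\zeta\psi$ is bounded. The Riesz theorem, applied in the
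completion, gives a $Q$-Cauchy sequence $\alpha_\nu\in\mathcal D^q$ with
$Q(\zeta,\alpha_\nu)\to\ip\zeta\psi$ for all $\zeta\in\mathcal D^q$.
Both $\alpha_\nu$ and $\dbar\alpha_\nu$ converge in $L^2$. The limit
$\alpha$ of $\alpha_\nu$ thus satisfies $\dbar\alpha\in L^2$ and
$\Box\alpha=\psi$ as distributions. By ellipticity, $\alpha$ is smooth.

It remains to show that
$\sigma:=\vartheta\dbar\alpha=\psi-\dbar\vartheta\alpha$ vanishes, for
then $\xi:=\vartheta\alpha$ is a solution. Take a real
$\rho\in C_0^\infty(\R)$ equal to $1$ on $[0,1]$, and set
$\rho_\nu:=\rho(\varphi/\nu)$. This function has compact support and
equals $1$ on $K_\nu$. Moreover $\sup|\dbar\rho_\nu|=O(\nu^{-1/2})$,
since the gradient of $\varphi$ has length $2\sqrt\varphi$. As
$\dbar\sigma=0$,
\[
  \norm{\rho_\nu\sigma}^2
  =\ip{\dbar(\rho_\nu^2\sigma)}{\dbar\alpha}
  =2\ip{\dbar\rho_\nu\wedge\rho_\nu\sigma}{\dbar\alpha}
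  \le2\sup|\dbar\rho_\nu|\;\norm{\rho_\nu\sigma}\,\norm{\dbar\alpha}\;.
\]
Hence $\norm{\rho_\nu\sigma}\to0$, and $\sigma=0$.
\end{proof}

\subsection{A Bochner--Kodaira formula}

\begin{lemma}\label{lem:BK}
Suppose that, at every point of $X$,
\begin{align}
  \Theta^\eta(v)&\ge D(v)-\eps|v|^2&&\text{for all }v\in\C^n\;,
  \label{eq:lower}\\
  \Theta^\eta(v)&\le D(v)+\eps|v|^2&&\text{for all }v\in F\;.
  \label{eq:upper}
\end{align}
Then \eqref{eq:estimate} holds if $q<s_F^-$ or $q>m-s_F^+$.
\end{lemma}

\begin{proof}
In \eqref{eq:box}, substitute
$\nabla_j\nabla_{\bar j}=\nabla_{\bar j}\nabla_j+\Theta^\eta_{j\bar j}$
for the indices $j\in N$ only. Pairing $\Box\zeta$ with
$\zeta=\sum_{\#J=q}\zeta_J\,d\bar z^J\in\mathcal D^q$ gives
\begin{multline*}
  \norm{\dbar\zeta}^2+\norm{\vartheta\zeta}^2
  =\sum_{j\notin N}\norm{\nabla_{\bar j}\zeta}^2
   +\sum_{j\in N}\norm{\nabla_j\zeta}^2\\
  +\int_X\Bigl(\sum_{j,k}\Theta^\eta_{j\bar k}\,
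     (\iota_j\zeta,\iota_k\zeta)
     -\sum_{j\in N}\Theta^\eta_{j\bar j}\,|\zeta|^2\Bigr)\;.
\end{multline*}
Apply \eqref{eq:lower} to the vectors
$\bigl((\iota_1\zeta)_I,\dots,(\iota_n\zeta)_I\bigr)$, $\#I=q-1$, written
in a unit frame of $L$. This shows that the first sum in the integrand is
at least
\[
  \sum_j(\lambda_j-\eps)|\iota_j\zeta|^2
  =\sum_J\bigl(\#(J\cap P)-\#(J\cap N)-q\eps\bigr)|\zeta_J|^2\;.
\]
By \eqref{eq:upper}, $-\Theta^\eta_{j\bar j}\ge1-\eps$ for $j\in N$.
Since $(q+\#N)\eps\le\frac12$, the whole integrand is at least
\[
  \sum_J\bigl(\#(J\cap P)+\#(N\setminus J)-\tfrac12\bigr)|\zeta_J|^2\;.
\]
If $J\cap P$ and $N\setminus J$ were both empty, one would have
$\#N\le q\le n-\#P$, that is, $s_F^-\le q\le m-s_F^+$. This is excluded,
so every coefficient is at least $\frac12$.
\end{proof}

\section{The choice of the metric}

\subsection{Bounds on the curvature along $F$}\label{sec:average}

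\begin{prop}\label{prop:metric}
There is a smooth hermitian metric $\eta_1$ on $L$ such that, at every
point of $X$,
\[
  |\Theta^{\eta_1}(v)-D(v)|<\eps|v|^2
  \qquad\text{for all }v\in F\setminus\{0\}\;.
\]
\end{prop}

\begin{proof}
One may assume $m>0$. In this proof all indices run from $1$ to $m$, and
$\Delta:=\sum_j\partial_j\partial_{\bar j}$. Let $\mu$ be the probability
measure on $F=\C^m$ with density $\pi^{-m}e^{-|w|^2}$. For
$u\in C^\infty(X)$ and $r\in\R$, set
\[
  M_ru(x):=\int_Fu(x+rw)\,d\mu(w)\;.
\]
If $x\in K_c$, then $x+rw$ stays in the compact set $K_c$, on which each
derivative of $u$ is bounded. One may therefore differentiate under the
integral sign and integrate by parts in $w$. Thus $M_ru(x)$ is smooth in
$(r,x)$, the operator $M_r$ commutes with $\partial_j$ and
$\partial_{\bar j}$, and
\begin{equation}\label{eq:parts}
\begin{aligned}
  rM_r(\partial_ju)(x)&=\int_F\bar w^j\,u(x+rw)\,d\mu(w)\;,\\
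  rM_r(\partial_{\bar j}u)(x)&=\int_Fw^j\,u(x+rw)\,d\mu(w)\;.
\end{aligned}
\end{equation}
Applied to the first derivatives of $u$, these identities give
\begin{equation}\label{eq:heat}
  \frac{\partial}{\partial r}M_ru(x)
  =\sum_j\int_F\bigl(w^j\partial_ju+\bar w^j\partial_{\bar j}u\bigr)
    (x+rw)\,d\mu(w)
  =2rM_r(\Delta u)(x)\;.
\end{equation}

Now take any smooth hermitian metric $\eta_0$ on $L$, and write
$\Theta_{j\bar k}:=\Theta^{\eta_0}_{j\bar k}$.

\smallskip
\emph{The averaged curvature is nearly constant.}
Let $C(c)$ be the largest value on $K_c$ of the functions $|a_j|$,
$|b_j|$ in \eqref{eq:exact} for $\eta_0$. Since $\int_F|w^j|\,d\mu\le1$,
it follows from \eqref{eq:exact} and \eqref{eq:parts} that
\begin{equation}\label{eq:decay}
  \bigl|M_r\Theta_{j\bar k}-\pi\Hf_{j\bar k}\bigr|\le\frac{2C(c)}r
  \qquad\text{on }K_c\;,\text{ for }r>0\;.
\end{equation}
By Lemma~\ref{lem:majorant}, there is a smooth function $R$ with
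$R(c)\ge1+2nC(c)/\eps$ for $c\ge0$. At a point $x$, the left side of
\eqref{eq:decay} is then less than $\eps/n$ for $r=R(\varphi(x))$.

\smallskip
\emph{The averaged curvature comes from a metric.}
Put $\tau:=\sum_j\Theta_{j\bar j}$. Locally $\tau=-\Delta\log\eta_0$, so
$\partial_j\partial_{\bar k}\tau=\Delta\Theta_{j\bar k}$. Define a smooth
real function $f$ on $X$ and a metric $\eta_1$ by
\[
  f(x):=\int_0^{R(\varphi(x))}2r\,M_r\tau(x)\,dr\;,\qquad
  \eta_1:=\eta_0\,e^{-f}\;.
\]
The upper limit is invariant under translation by $F$, so it is a
constant for $\partial_j$ and $\partial_{\bar k}$ when $j,k\le m$. By
\eqref{eq:heat}, and since $M_0$ is the identity,
\[
  \Theta^{\eta_1}_{j\bar k}(x)
  =\Theta_{j\bar k}(x)
   +\int_0^{R(\varphi(x))}2r\,M_r(\Delta\Theta_{j\bar k})(x)\,dr
  =M_{R(\varphi(x))}\Theta_{j\bar k}(x)\;.
\]
Hence $|\Theta^{\eta_1}_{j\bar k}-\pi\Hf_{j\bar k}|<\eps/n$ on all of
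$X$. As $D(v)=\pi\Hf(v,v)$ on $F$ and $(\sum_j|v^j|)^2\le n|v|^2$, the
proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $q<s_F^-$ or $q>m-s_F^+$, with $0\le q\le n$, and let $\psi$ be a
smooth $\dbar$-closed $L$-valued $(0,q)$-form on $X$. By the Dolbeault
isomorphism, it suffices to show that $\psi$ is $\dbar$-exact.

Take $\eta_1$ from Proposition~\ref{prop:metric}, and let $S$ be the unit
sphere of $\C^n$. For integers $t\ge0$, consider the open sets
\[
  U_t:=\bigl\{(x,v)\in X\times S:
  \Theta^{\eta_1}(v)+t\,\Phi(v)>D(v)-\eps\ \text{ at }x\bigr\}\;.
\]
They increase with $t$ and cover $X\times S$. Indeed, $(x,v)\in U_0$ if
$v\in F$, while $\Phi(v)>0$ if $v\notin F$ by \eqref{eq:levi}. By
compactness, for each $c\ge0$ there is a least $t=t(c)$ with
$K_c\times S\subset U_t$, and $t(c)$ is non-decreasing in $c$.
Lemma~\ref{lem:majorant} gives a smooth convex $\chi$ such that
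\[
  \chi'(c)\ge t(c)\quad\text{and}\quad
  \chi(c)\ge c+\log\Bigl(1+\max_{K_c}|\psi|_{\eta_1}^2\Bigr)
  \qquad\text{for all }c\ge0\;.
\]

Set $\eta:=\eta_1e^{-\chi(\varphi)}$. Then
$|\psi|_\eta^2\le e^{-\varphi}$, so $\norm\psi<\infty$ for this metric.
Its curvature is
\[
  \Theta^\eta(v)=\Theta^{\eta_1}(v)+\chi'(\varphi)\,\Phi(v)
  +\chi''(\varphi)\,|\partial\varphi(v)|^2\;.
\]
Since $\chi''\ge0$, $\chi'(\varphi(x))\ge t(\varphi(x))$ and
$x\in K_{\varphi(x)}$, the bound \eqref{eq:lower} holds at every $x$. For
$v\in F$ the last two terms vanish, so \eqref{eq:upper} holds by
Proposition~\ref{prop:metric}. Lemma~\ref{lem:BK} now gives the estimate
\eqref{eq:estimate}, and Proposition~\ref{prop:solve} gives a smooth
$\xi$ with $\dbar\xi=\psi$ on $X$. Therefore $H^q(X,L)=0$. \qed

\end{document}
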